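\documentclass[aps,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{The Quartic Higgs Coupling at Multi-Higgs Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Direct information on the quartic Higgs self-coupling has to come from the
  production of three or more Higgs bosons. We solve the one-loop process
  $gg\to nH$ at threshold for every $n$, with the exact top mass and an
  arbitrary Higgs potential. The amplitude is a finite sum of residues, which
  we write out up to $n=4$. At the three-Higgs threshold the quartic coupling
  interferes constructively, and the relative change in the rate is more than
  three times that of the inclusive LHC cross section. The zero which the
  heavy-top limit predicts at the four-Higgs threshold is absent.
\end{abstract}

\maketitle

The quartic self-coupling is the least known parameter of the Higgs potential.
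The LHC searches still allow values about two hundred times the Standard Model
prediction~\cite{pocket}. Plehn and Rauch computed its main probe, $gg\to HHH$,
numerically~\cite{pr} (see also Ref.~\cite{binoth}). They found that the rate
moves by less than 20\% when the coupling is varied between zero and twice its
Standard Model value, and they traced this to the interference of triangle, box
and pentagon loops. Their analytic explanation uses the low-energy
theorem~\cite{let}, which requires $\sqrt{\hat s}\ll 2m_t$. Since $3m_H>2m_t$,
no physical phase space point meets this condition.

Approximate QCD corrections to $gg\to HHH$ have since been
computed~\cite{qcd}, and its one-loop amplitude is now known analytically in
general kinematics~\cite{cde}. For four Higgs bosons the results with finite top
mass are numerical~\cite{dkm,four}, and higher multiplicities have been modelled
with fitted effective vertices~\cite{dkm}. The work closest to ours is that of
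Li and Voloshin~\cite{lv}. They obtained the exact threshold amplitude for two
Standard Model Higgs bosons. For general $n$ they formulated the problem as a top
loop in a classical background and found the heavy-top limit and one
discontinuity, but they left the amplitude at finite top mass open.

In this letter we compute that amplitude for all $n$, with arbitrary
self-couplings. We then use it to determine how the quartic coupling interferes
at the physical top mass.\bigskip

\underline{Higgs potential at threshold:} We write the Higgs field as $v(1+h)$
and its potential as
\begin{equation}
\label{eq:pot}
V(h)=m_H^2v^2\left(\frac{h^2}{2}+\kappa_3\,\frac{h^3}{2}
     +\kappa_4\,\frac{h^4}{8}+\dots\right),
\end{equation}
with $\kappa_3=\kappa_4=1$ in the Standard Model. From now on we use units in
which $m_H=2$. At the threshold for $n$ Higgs bosons each gluon then has energy
$n$, and the top mass is $m=2m_t/m_H$. We set $w=m^2$.

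All tree diagrams which turn a virtual Higgs boson into Higgs bosons at rest are
generated by one solution of the classical field equation in Euclidean time
$\tau$~\cite{brown}. The equation is
$\ddot h=4h+6\kappa_3h^2+2\kappa_4h^3+\dots$, and the solution is a power series
$h=\sum_{j\ge1}h_jz^j$ in $z\propto e^{2\tau}$, with $h_1=1$. For a quartic
potential
\begin{equation}
\label{eq:h}
h=\frac{z}{1-\kappa_3z/2+(\kappa_3^2-\kappa_4)z^2/16},\qquad
h_2=\frac{\kappa_3}{2},\quad
h_3=\frac{3\kappa_3^2+\kappa_4}{16},\quad
h_4=\frac{\kappa_3(\kappa_3^2+\kappa_4)}{16}.
\end{equation}
Higher powers in eq.(\ref{eq:pot}) only change the $h_j$, which we keep
arbitrary. The top quark propagates with the mass $M(\tau)=m\,[1+h(\tau)]$.

At threshold, rotational invariance and parity leave a single form factor,
\begin{equation}
{\cal A}(gg\to nH)=-\frac{\alpha_s}{4\pi}\,\delta^{ab}\,
 G_1^{\mu\nu}G_{2\,\mu\nu}\,\frac{n!}{v^n}\,F_n,\qquad
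 G_i^{\mu\nu}=k_i^\mu\epsilon_i^\nu-k_i^\nu\epsilon_i^\mu .
\end{equation}
It is the $z^n$ term of the gluon self-energy in this background~\cite{lv}, which
sums all loops from the triangle to the $(n+2)$-gon. We denote the coefficient
of $z^n$ by $[\,\dots]_n$. The low-energy theorem then reads
\begin{equation}
\label{eq:let}
F_n\to\frac23\,\big[\ln(1+h)\big]_n\qquad(w\to\infty).
\end{equation}
It contains the alternating form factors $\pm2/3$ of Ref.~\cite{pr}, and in the
Standard Model it vanishes for all even $n$~\cite{lv}.\bigskip

\underline{$n$--Higgs production:} We first state the exact form factor. The
couplings enter through rational functions $c_j^\pm(\omega)$, defined by
$c_0^\pm=1$ and
\begin{equation}
\label{eq:rec}
j\,(\omega+j)\,c_j^\pm(\omega)=\sum_{i=1}^{j}a_i^\pm\,c_{j-i}^\pm(\omega),
\qquad a_j^\pm=\frac14\,[M^2]_j\pm\frac{j}{2}\,m\,h_j .
\end{equation}
For $k=0,\dots,n$ and a variable $\nu$ we put
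\begin{equation}
\delta=2k-n,\qquad t=k(n-k),\qquad \omega=\nu-\frac\delta2,\qquad
\omega'=\nu+\frac\delta2,\qquad R=t\left(\frac{4\nu^2}{n^2}-1\right),
\end{equation}
and define
\begin{gather}
X_k^\pm(\nu)=\sum_{i=0}^{k}c_i^\pm(\omega)\,c_{k-i}^\pm(-\omega'),\qquad
N_k(\nu)=P_k+\left(\frac{\delta^2\nu^2}{n^2}-\frac{n^2}{4}\right)Q_k,
\label{eq:XN}\\
P_k=\frac12\sum_\pm\,(w-\omega\omega'\pm m\delta)\,X_k^\mp X_{n-k}^\pm,\qquad
Q_k=\frac12\sum_\pm X_k^\pm X_{n-k}^\pm .\notag
\end{gather}
In $X_{n-k}$ the roles of $\omega$ and $\omega'$ are exchanged. The loop
integration enters through two functions of an invariant mass squared $s$,
measured in units of $m_H^2$:
\begin{equation}
L_s=\int_0^1\!dx\,\frac{\ln[w-4x(1-x)s]-\ln(w-R)}{R-4x(1-x)s},\qquad
B_s=1+\frac12\int_0^1\!dx\,\ln\frac{w-4x(1-x)s}{w},
\end{equation}
with $w\to w-i0$. The first is the dilogarithmic building block of the scalar
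triangle~\cite{thv}. For $R=0$ it equals $f_s/s$ with
$f_s=\arcsin^2(\sqrt s/m)$. The second is $B_s=\sqrt{w/s-1}\,\arcsin(\sqrt s/m)$.

For every $n\ge1$, every top mass and every potential we find
\begin{equation}
\label{eq:main}
\boxed{\;F_n=\frac{[M^2]_n}{2n^2}+\frac{1}{n^3}\sum_{k=0}^{n}\;
 \sum_{\nu=-n/2}^{n/2}{\rm Res}\;N_k(\nu)\,\Phi_k(\nu)\;}
\end{equation}
where $\nu$ runs in unit steps and
\begin{equation}
\label{eq:phi}
\Phi_k=\frac{1}{4n}\Big[(n^2+2\delta\nu)\,\omega'L_{\omega'^2}
 +(n^2-2\delta\nu)\,\omega L_{\omega^2}+8t\nu L_{-t}\Big].
\end{equation}
The poles of $N_k$ are at most double, so the only other ingredient is
\begin{equation}
\label{eq:dphi}
\frac{d\Phi_k}{d\nu}=\frac{1}{n(w-R)}\left[
 \frac{(2t\omega-\delta w)\,\omega}{w-\omega^2}\,B_{\omega^2}
+\frac{(2t\omega'+\delta w)\,\omega'}{w-\omega'^2}\,B_{\omega'^2}
+4t\,B_{-t}\right].
\end{equation}
At most $(n+1)^2$ residues thus replace a factorially growing number of
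diagrams.

It suffices to derive eq.(\ref{eq:main}) for $m>10n$. The Feynman integrals and
the right-hand side are both analytic for ${\rm Im}\,w<0$, so the equality
extends to all masses. We proceed in three steps.\medskip

In the first step we remove the background from the propagators. We polarize both
gluons along $x_1$, with wave functions $e^{-n\tau\pm inx_3}$. Matching the
second-order term of the quark determinant to the Euclidean Lagrangian
$-(\alpha_s/8\pi)F_nG^a_{\mu\nu}G^a_{\mu\nu}$ gives, per unit volume,
\begin{equation}
\label{eq:trace}
F_n=\frac{2\pi^2}{n^2}\Big[{\rm Tr}\big(S\,\gamma_1e^{-n\tau+inx_3}\,
 S\,\gamma_1e^{-n\tau-inx_3}\big)\Big]_n,\qquad
S=(\gamma_\mu\partial_\mu+M)^{-1}.
\end{equation}
As in Ref.~\cite{vol17} we use the partner operators
$(\pm\partial_\tau+M)(\mp\partial_\tau+M)=-\partial_\tau^2+w+V^\pm$. Their
potentials are $V^\pm=M^2-w\pm\dot M=4\sum_ja_j^\pm z^j$. By eq.(\ref{eq:rec}),
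the series
\begin{equation}
u_\omega^\pm=e^{\omega\tau}\sum_{j\ge0}c_j^\pm(\omega)\,z^j
\qquad\text{solve}\qquad
(\partial_\tau^2-V^\pm)\,u_\omega^\pm=\omega^2u_\omega^\pm .
\end{equation}
Jost series of this kind are familiar from spectral theory~\cite{gasymov}. Each
is fixed by its first term, and therefore
\begin{equation}
\label{eq:susy}
(\pm\partial_\tau+M)\,u_\omega^\mp=(m\pm\omega)\,u_\omega^\pm .
\end{equation}

For either sign we define the operators $U e^{\omega\tau}=u_\omega$ and
$\tilde Ue^{\omega\tau}=e^{\omega\tau}\sum_jc_j(-\omega-2j)z^j$. They are inverse
to each other. Indeed, the $z^j$ term of $\tilde UU$ is the $z^j$ term of
$u_\omega u_{-\omega-2j}$. The Wronskian of these two solutions has the
derivative $[\omega^2-(\omega+2j)^2]\,u_\omega u_{-\omega-2j}$. Its $z^j$ term
does not depend on $\tau$, so that term of the product vanishes for $j\ge1$.
Hence $\tilde UU=1$, and as power series also $U\tilde U=1$.

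In blocks of $\gamma_4={\rm diag}(1,-1)$, eq.(\ref{eq:susy}) says that the Dirac
operator times ${\rm diag}(U^-,U^+)$ equals ${\rm diag}(U^+,U^-)$ times the free
Dirac operator. Order by order in $z$ this gives
\begin{equation}
S={\rm diag}(U^-,U^+)\;S_0\;{\rm diag}(\tilde U^+,\tilde U^-),
\end{equation}
where $S_0$ is the free propagator with mass $m$. Since $\gamma_1$ is
off-diagonal, the two blocks of each gluon vertex are multiplied by
$\tilde U^\pm e^{-n\tau}U^\pm$. At order $z^k$ this operator takes
$e^{\omega\tau}$ to $e^{\omega'\tau}$ with coefficient $X_k^\pm$. The Dirac trace
in $d$ dimensions now yields
\begin{equation}
\label{eq:loop}
F_n=\frac{8\pi^2}{n^2}\sum_{k=0}^n\int\!\frac{d\omega}{2\pi i}
 \int\!\frac{d^{d-1}p}{(2\pi)^{d-1}}\,
 \frac{P_k+Q_k\,(\vec p\cdot\vec p\,'-2p_1^2)}
      {(\vec p^{\,2}+\mu^2)(\vec p\,'^2+\mu'^2)},
\end{equation}
with $\vec p\,'=\vec p+n\hat x_3$, $\mu=\sqrt{w-\omega^2}$ and
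$\mu'=\sqrt{w-\omega'^2}$.

The $c_j$ have poles at integer arguments which the original Feynman integrand
does not have. Before splitting the integrand we therefore move the energy
contour from the imaginary axis to ${\rm Re}\,\omega=m/2$. For $m>10n$, all the
shifts of $\omega$ which lead to eq.(\ref{eq:loop}) then cross neither these poles
nor those of the propagators. The same holds at ${\rm Re}\,\omega=-m/2$. All
energy integrals below denote the average of these two contours.\medskip

In the second step we integrate over $\vec p$. We combine the denominators with a
Feynman parameter $x$ into $(\vec\ell^{\,2}+\Omega)^2$, where
\begin{equation}
\Omega=(1-x)\mu^2+x\mu'^2+x(1-x)n^2=\Delta-(\omega+x\delta)^2,\qquad
\Delta=w+4x(1-x)t .
\end{equation}
The factor multiplying $Q_k$ becomes $\vec\ell^{\,2}(d-3)/(d-1)-x(1-x)n^2$. Under
the integral its first term equals $-\Omega$ in any dimension. For $k\ge1$ the
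function $X_k^\pm$ is even in $\nu$ and vanishes at infinity, so it is
${\cal O}(\nu^{-2})$. It follows that $P_k-Q_k\Omega={\cal O}(1/\nu)$. Each term
therefore converges, and we may set $d=4$:
\begin{equation}
\label{eq:feyn}
F_n=\frac{\pi}{n^2}\sum_k\int\!\frac{d\omega}{2\pi i}\int_0^1\!dx\,
 \frac{P_k-Q_k\,[\Omega+x(1-x)n^2]}{\sqrt\Omega}.
\end{equation}
Let $y=(\omega^2-\omega'^2)/n^2=-2\delta\nu/n^2$. Because
$\partial_x\Omega=n^2(y+1-2x)$, the integrand equals
$N_k/\sqrt\Omega-Q_k\,\partial_x[(2x-1+y)\sqrt\Omega]/2$. The $x$ integral is thus
\begin{equation}
\label{eq:xint}
\frac2n\,N_k\,\Theta_k-\frac{Q_k}{2}\,\big[(1-y)\mu+(1+y)\mu'\big],\qquad
\Theta_k=\frac n2\int_0^1\!\frac{dx}{\sqrt\Omega}=\arctan\frac{n}{\mu+\mu'} .
\end{equation}

The terms in square brackets leave only a surface term, because of the sum rule
\begin{equation}
\label{eq:sum}
\sum_k\,(1-y)\,X_k^\pm X_{n-k}^\pm=0\qquad\text{at fixed }\omega .
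\end{equation}
To prove it we use $U\partial_\tau^2\tilde U=\partial_\tau^2-V^\pm$. Then $n^2$
times the sum is the $z^n$ term of
\begin{equation}
u_{-\omega}\,e^{-n\tau}\,(n^2+\partial_\tau^2-V^\pm-\omega^2)\,e^{-n\tau}u_\omega
 =2n\,e^{-2n\tau}\,u_{-\omega}\,(n\,u_\omega-\dot u_\omega).
\end{equation}
Up to a constant Wronskian, $u_{-\omega}\dot u_\omega$ equals
$\partial_\tau(u_{-\omega}u_\omega)/2$. At order $z^n$ this is
$n\,u_{-\omega}u_\omega$, which proves eq.(\ref{eq:sum}). Exchanging the two quark
lines gives the same rule with $1+y$ at fixed $\omega'$.

We now cut the contour off at a large value of $|{\rm Im}\,\omega|$. The $\mu$
terms cancel directly. The $\mu'$ terms cancel after the $\omega'$ contours have
been shifted by $-\delta$ to a common position. This leaves two horizontal
segments for each $k$. For $0<k<n$ they vanish at infinity, since
$Q_k={\cal O}(\nu^{-4})$. For $k=0,n$ we use the expansion
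\begin{equation}
\ln\big(e^{-\omega\tau}u_\omega^\pm\big)=\frac{1}{2\omega}\int^\tau\!V^\pm
 -\frac{V^\pm}{4\omega^2}+{\cal O}(\omega^{-3}),
\end{equation}
which gives $Q_0=Q_n\simeq-[M^2]_n/(4\nu^2)$. On the upper and lower segments the
$\mu'$ term then tends to $\pm i\delta\,[M^2]_n/(4n^2)$. Each of the two values of
$k$ contributes $[M^2]_n/(4\pi)$ to the integral in eq.(\ref{eq:feyn}). We arrive
at
\begin{equation}
\label{eq:one}
F_n=\frac{[M^2]_n}{2n^2}+\frac1{n^3}\sum_k\int\!\frac{d\nu}{i}\,
 N_k(\nu)\,\Theta_k(\nu).
\end{equation}
\smallskip

In the third step we integrate over the energy. The function $c_j(\omega)$ has at
most simple poles, at $\omega=-1,\dots,-j$. The poles of the two factors in $X_k$
therefore lie in $I_k=\{-n/2,\dots,k-1-n/2\}$ and in $-I_k$, respectively. Since
$I_k$ and $-I_{n-k}$ are disjoint, the poles of $N_k$ are at most double. Moreover
$N_k$ vanishes at infinity, so it equals the sum of its pole terms. Then
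eq.(\ref{eq:one}) becomes eq.(\ref{eq:main}) with
\begin{equation}
\label{eq:cauchy}
\Phi_k(\nu_0)=\int\!\frac{d\nu}{i}\,\frac{\Theta_k(\nu)}{\nu-\nu_0}.
\end{equation}
To evaluate this we need the elementary contour average
\begin{equation}
\label{eq:elem}
\int\!\frac{d\omega}{i}\,\frac{1}{(\omega-\omega_0)\sqrt{\Delta-\omega^2}}
 =\frac{2\arcsin(\omega_0/\sqrt\Delta)}{\sqrt{\Delta-\omega_0^2}}
 =2\int_0^{\omega_0}\!\frac{db}{\Delta-\omega_0^2+b^2}.
\end{equation}
With $\xi=n(2x-1-y)/2$ we have $\Omega=w-R-\xi^2$. Writing $r=b^2-\xi^2$ and using
Green's theorem,
\begin{equation}
\Phi_k=n\int_0^1\!dx\int_0^{\omega+x\delta}\!\frac{db}{w-R+r}
 =\oint\frac{\xi\,db-b\,d\xi}{2r}\,\ln\frac{w-R+r}{w-R}.
\end{equation}
The contour is the boundary of the integration region. The edge $b=0$ does not
contribute. The edges $x=1$, $x=0$ and $b=\omega+x\delta$ give the three terms of
eq.(\ref{eq:phi}).

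The derivative $d\Phi_k/d\nu_0$ is eq.(\ref{eq:cauchy}) with $\Theta_k$ replaced by
\begin{equation}
\frac{d\Theta_k}{d\nu}=\frac{1}{2n(w-R)}
 \left[\frac{2t\omega-\delta w}{\mu}+\frac{2t\omega'+\delta w}{\mu'}\right].
\end{equation}
We multiply it by $w-R(\nu_0)=w-R(\nu)+4t(\nu^2-\nu_0^2)/n^2$. By
eq.(\ref{eq:elem}), the part with $w-R(\nu)$ gives the first two terms in the
bracket of eq.(\ref{eq:dphi}), divided by $n$, plus
$(t/n)\int(1/\mu+1/\mu')\,d\nu/i$. After an integration by parts the rest gives
$4t/n-(4t/n^2)\int\Theta_k\,d\nu/i$. With a common cutoff the two remaining
integrals add up to $(2t/n)\int_0^1dx\,\ln(\Delta/w)$, which combines with $4t/n$
into $4tB_{-t}/n$. This completes the derivation.\medskip

In the Standard Model the $u_\omega^\pm$ are hypergeometric
functions~\cite{vol17}, and no recursion is needed. In terms of Pochhammer
symbols, for $j\ge1$,
\begin{equation}
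\label{eq:sm}
c_j^\pm(\omega)=\frac{1}{2^j}\sum_{l=1}^{j}(-1)^l\binom{j-1}{l-1}
 \frac{(\mp m)_l\,(1\pm m)_l}{l!\;(1+\omega)_l}.
\end{equation}
For any potential we write the residue of $c_j^\pm$ at $\omega=-j$ as
$m(m\pm j)\rho_j/(2j)$. By eq.(\ref{eq:susy}), $\rho_j$ is the same for both signs.
The $t\bar t$ cut in the total energy comes only from $k=0,n$ and $\nu=\pm n/2$,
and it sits in the term $-w(w-n^2)\rho_nf_{n^2}/n^4$ of $F_n$. From
eq.(\ref{eq:sm}) the Standard Model value is
$\rho_n=2^{1-n}\prod_{l<n}(1-w/l^2)$. For all $n$ we thus recover the zeros of
this discontinuity at integer $2m_t/m_H$~\cite{null,lv}.\bigskip

\underline{Three-- and four--Higgs production:} We now evaluate
eq.(\ref{eq:main}) for $n\le4$. With $q_j=\nu^2-j^2/4$, and with the label $\pm$
suppressed, eqs.(\ref{eq:rec}) and (\ref{eq:XN}) give $X_0=1$, $X_1=-na_1/q_n$ and
\begin{align}
n=2:\quad X_2&=-\frac{1}{q_2}\left(a_2-\frac{a_1^2}{q_0}\right),\notag\\
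n=3:\quad X_2&=-\frac{3}{2q_3}\left(a_2-\frac{2a_1^2}{q_1}\right),\qquad
 X_3=-\frac1{q_3}\left(a_3-\frac{(3q_1+2)a_1a_2-2a_1^3}{2q_1^2}\right),\notag\\
n=4:\quad X_2&=-\frac{2}{q_4}\left(a_2-\frac{3a_1^2}{q_2}\right),\qquad
 X_3=-\frac4{q_4}\left(\frac{a_3}{3}-\frac{a_1a_2}{q_2}
      +\frac{a_1^3}{q_0q_2}\right),\notag\\
 X_4&=-\frac1{q_4}\left(a_4-\frac{2(q_0+5)a_1a_3}{3q_2^2}-\frac{a_2^2}{q_0}
      +\frac{2(q_0+1)a_1^2a_2-a_1^4}{q_0q_2^2}\right).
\end{align}
The terms $k$ and $n-k$ are equal, $N_k$ is even in $\nu$, and $\Phi_k$ is odd.
In the partial fractions of $N_k$, the residue sum therefore amounts to the
replacements
\begin{equation}
\frac{1}{\nu^2-b^2}\to\frac{\Phi_k(b)}{b},\qquad
\frac{1}{(\nu^2-b^2)^2}\to\frac{\Phi_k'(b)}{2b^2}-\frac{\Phi_k(b)}{2b^3},\qquad
\frac1{\nu^2}\to\Phi_k'(0).
\end{equation}
We use the abbreviations
\begin{gather}
Y_{jl}=\tfrac12(f_{j^2}+f_{l^2})-f_{-jl},\qquad
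W_{jl}=B_{j^2}+B_{l^2}-2B_{-jl},\notag\\
T_1=\left(\tfrac56L_1+\tfrac23L_{-2}\right)_{R=-16/9},\qquad
T_2=\left(\tfrac52L_4+\tfrac32L_{-3}\right)_{R=-9/4},\qquad
T_3=\left(2L_1+2L_{-4}\right)_{R=-3},\notag\\
\rho_2=h_2-\frac w2,\qquad
\rho_3=h_3-\frac{w}{2}h_2+\frac{w(w-1)}{16},\notag\\
\rho_4=h_4-\frac w3h_3-\frac w8h_2^2+\frac{w(5w-8)}{72}h_2-\frac{w^2(w-4)}{288}.
\end{gather}
Here $Y_{k,n-k}=\Phi_k(n/2)$. The function $T_1$ is $\Phi_2(1/2)$ for $n=3$, while
$T_2$ and $T_3$ are $\Phi_3(1)$ and $\Phi_2(1)$ for $n=4$.

For one Higgs boson we recover the familiar triangle $F_1=w[1+(1-w)f_1]$. For two
we find
\begin{equation}
\label{eq:F2}
8F_2=w(2h_2+1)-\frac w2\Big[(w-4)\rho_2f_4+(w-3)W_{11}+(w-2)(w+1)Y_{11}\Big].
\end{equation}
At $h_2=1/2$ this reproduces the result which Li and Voloshin obtained from a
dispersion relation~\cite{lv}, including its expansion
$2F_2=-7m_H^2/(90m_t^2)+\dots$ The next two form factors are
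\begin{align}
27F_3={}&3w(h_3+h_2)-\frac w3(w-9)\rho_3f_9-\frac{2w}{3}(w-7)\rho_2W_{12}
 -\frac{3w^2}{16}(w^2-6w-3)(f_4-f_1)\notag\\
&+\left[\frac{w^2}{24}(13w^2-66w-67)-\frac w3(w-5)(w+2)h_2\right]Y_{12}
 -\frac{w^2}{8}(9w^2-38w-51)\,T_1,
\label{eq:F3}\\[2mm]
64F_4={}&2w(2h_4+2h_3+h_2^2)-\frac w4(w-16)\rho_4f_{16}
 -\frac w2(w-13)\rho_3W_{13}-\frac w4(w-12)\rho_2^2W_{22}\notag\\
&-\frac{w^2(w^3-7w^2-21w-5)}{8(w+3)}\,(B_1+3B_{-3}-4B_{-4})\notag\\
&+\frac{w^2}{288}\Big[w(7w^2-86w+7)-32(w^2-11w-8)h_2\Big](f_9-f_1)\notag\\
&-\left[\frac w6(w-10)(w+3)h_3-\frac{w^2}{36}(11w^2-109w-154)h_2
  +\frac{w^2}{288}(17w^3-196w^2-55w+90)\right]Y_{13}\notag\\
&-\left[\frac w{16}(w-8)(w+4)h_2^2-\frac{w^2}{48}(11w^2-100w-160)h_2
  +\frac{w^3}{192}(19w^2-188w-224)\right]Y_{22}\notag\\
&-\frac{w^2}{9}(4w^2-35w-59)\rho_2\,T_2
 +\frac{w^2}{24}\Big[(w-1)(w^2-16w-9)-8(w^2-8w-17)h_2\Big]T_3 .
\label{eq:F4}
\end{align}
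The heavy-top limit is a strong check on these expressions, because individual
terms grow as fast as $w^4$. Expanding in $1/w$, all positive powers cancel for
each monomial in the $h_j$, and what remains is eq.(\ref{eq:let}):
\begin{equation}
\label{eq:heavy}
F_3\to\frac23\left(h_3-h_2+\frac13\right),\qquad
F_4\to\frac23\left(h_4-h_3-\frac{h_2^2}{2}+h_2-\frac14\right).
\end{equation}
Eq.(\ref{eq:F3}) describes a boundary point of the process solved in
Ref.~\cite{cde}, and we have not compared the two numerically. To our knowledge,
eq.(\ref{eq:main}) gives the first analytic amplitudes with finite top mass for
any $n\ge4$.\medskip

For $m_t=172.5$~GeV and $m_H=125$~GeV we have $w=7.6176$. The three non-elementary
functions take the values $T_1=0.175588$, $T_2=0.510495$ and $T_3=0.423502$, and
the closed forms become
\begin{align}
F_3&=(1.145+0.169\,i)\,h_3-(1.754+0.644\,i)\,h_2+(0.794+0.533\,i),\notag\\
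F_4&=(0.882+0.717\,i)\,h_4-(0.125+1.693\,i)\,h_3-(0.210+0.683\,i)\,h_2^2\notag\\
   &\quad-(1.504-1.792\,i)\,h_2+(0.970-0.116\,i).
\label{eq:num}
\end{align}
The three terms of $F_3$ are the triangle, the box and the pentagon. Their real
parts have the signs used in Ref.~\cite{pr}, but their sizes are far from
eq.(\ref{eq:heavy}). The Standard Model value $F_3=0.203+0.253\,i$ gives a
threshold rate 34 times that of the heavy-top limit. For four Higgs bosons even
the sign pattern is lost. In place of the predicted zero we find
$F_4=0.244+0.276\,i$.

\begin{table}[t]
\begin{tabular}{l|ccc|ccc}
\hline
 &\multicolumn{3}{c|}{$gg\to HHH$}&\multicolumn{3}{c}{$gg\to HHHH$}\\
 &$\Delta\kappa_4$&$(\Delta\kappa_4)^2$&$\Delta\kappa_3$
 &$\Delta\kappa_4$&$(\Delta\kappa_4)^2$&$\Delta\kappa_3$\\
\hline
threshold, exact&$+0.33$&$0.050$&$-2.97$&$-0.08$&$0.044$&$-2.06$\\
threshold, heavy top&$+1.5$&$0.56$&$-3$&\multicolumn{3}{c}{SM rate vanishes}\\
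inclusive, 14~TeV~\cite{four}&$-0.090$&$0.017$&$-0.86$&$-0.36$&$0.041$&$+0.03$\\
\hline
\end{tabular}
\caption{\label{tab:sens}
Coefficients in the expansion of the leading-order rate, normalized to the
Standard Model, in $\Delta\kappa_i=\kappa_i-1$. The first two rows follow from
eqs.(\ref{eq:num}) and (\ref{eq:heavy}) together with eq.(\ref{eq:h}). The last row
is quoted from the fits of Ref.~\cite{four}.}
\end{table}

As the invariant mass of the Higgs bosons approaches $nm_H$, the leading-order
distribution normalized to the Standard Model tends to $|F_n/F_n^{\rm SM}|^2$.
The parton densities drop out, so this limit is the same at every hadron collider.
We show its coupling dependence in Table~\ref{tab:sens}.

For three Higgs bosons the rate at threshold rises from 0.72 to 1.38 times the
Standard Model value as $\kappa_4$ goes from 0 to 2. The slope is 3.6 times the
inclusive one and has the opposite sign. The interference with the quartic
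coupling must therefore change sign along the invariant mass distribution, and it
partly cancels in the total rate. The heavy-top limit gets the threshold sign
right but overestimates the slope by more than a factor of four. For four Higgs
bosons it would suggest a threshold rate due entirely to anomalous couplings. The
exact amplitude shows no such enhancement. The quartic term is nearly orthogonal
in phase to the Standard Model amplitude, and the slope is only $-0.08$.\bigskip

\underline{Summary:} We have solved $gg\to nH$ at threshold at one loop, for every
multiplicity, top mass and Higgs potential. This settles the problem left open in
Ref.~\cite{lv}. It also replaces the heavy-top account of the interferences in
Ref.~\cite{pr} by an exact one, which applies at the physical masses. At the
three-Higgs threshold the quartic coupling changes the rate by 33\% per unit of
$\kappa_4$ near the Standard Model point, compared with $-9\%$ for the inclusive
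LHC rate. The four-Higgs threshold offers no additional gain.

Our results hold at leading order and in the threshold limit, where the phase
space is small. They include no decays, backgrounds or detector effects, and we do
not derive an improved collider limit on $\kappa_4$. The dependence on $\kappa_3$
grows at the three-Higgs threshold by about the same factor as that on $\kappa_4$,
so a precise value of the trilinear coupling remains necessary.

\end{document}
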